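\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ent}{\mathbf{H}}

\title{An elementary proof of the regularity theorem\\ for almost all edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Engstr\"om and Orlich proved that, among the graphs whose edge ideal has a zero at a given ``parabolic'' position in row $r\ge3$ of the Betti table, almost all split into $r-2$ cliques and an independent set, and almost all have an edge ideal of regularity $r-1$. Their proof is a reduction to the theorem of Balogh and Butterfield on critical graphs.

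We give a short direct proof, whose only graph-theoretic inputs are Ramsey's theorem and the Sauer--Shelah lemma. We show that a graph with the prescribed zero either has the required partition or has a vertex whose neighbourhood carries little entropy. Deleting that vertex shows that the second alternative is exponentially rare. The argument applies to every position in row $r$ where a non-zero entry can occur, parabolic or not.
\end{abstract}

\section{Introduction}

Let $I_G$ be the edge ideal of a graph $G$. Row $r$ of its Betti table consists of the numbers $\beta_{i,i+r}(I_G)$, and these can be non-zero only if $i\ge r-2$. Engstr\"om and Orlich~\cite{EO} asked what a typical graph looks like once one of these numbers is required to vanish. They answered the question for the \emph{parabolic} Betti numbers, those with
\[
r\ge3\qquad\text{and}\qquad r-2\le i\le r-2+\binom{r-1}2 .
\]

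We keep their terminology. An \emph{$(\ell,1)$-template} is a graph whose vertices can be partitioned into $\ell$ cliques and one independent set, any of which may be empty. A property holds for \emph{almost every} graph in a family if its proportion among the members with $n$ vertices tends to $1$. As in~\cite{EO}, graphs are counted up to isomorphism. We prove the following two statements. For parabolic Betti numbers they give the two main theorems of~\cite{EO}.

\begin{theoremz}[Theorem~\ref{thm:main1}]
Fix $r\ge3$ and $i\ge r-2$. All $(r-2,1)$-templates satisfy $\beta_{i,i+r}(I_G)=0$. Conversely, all but an exponentially small proportion of the graphs with $\beta_{i,i+r}(I_G)=0$ are $(r-2,1)$-templates.
\end{theoremz}

\begin{theoremz}[Theorem~\ref{thm:main2}]
Fix $r\ge3$ and $i\ge r-2$. Almost every graph with $\beta_{i,i+r}(I_G)=0$ has $\reg(I_G)=r-1$ and has no vanishing parabolic Betti number above row $r$.
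\end{theoremz}

The idea is as follows. Put $k=r-1$. A template with $k$ parts and $n$ vertices can be extended by a new vertex in at least $2^{(1-1/k)n}$ ways. Suppose that the neighbourhood of some vertex of $G$ can be described, with the help of a bounded number of other vertices, in substantially fewer than $(1-1/k)n$ bits. Then we delete that vertex, and induction shows that such graphs are rare. What remains is a statement about individual graphs: if the Betti number vanishes and there is no such vertex, then $G$ is a template.

\subsection{Outline of the paper}

Section~\ref{sec:background} lists the textbook facts that we use. In Section~\ref{sec:cones} we turn the vanishing of a Betti number into two rules for attaching vertices to a disjoint union of cliques and isolated vertices. Section~\ref{sec:unpredictable} proves the statement about individual graphs, and Section~\ref{sec:main} does the counting. We close with some remarks in Section~\ref{sec:remarks}.

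\subsection{Relation to papers on the typical structure of graphs}

The proof in~\cite{EO} checks that certain disjoint unions of cliques are critical graphs, and then applies the main theorem of Balogh and Butterfield~\cite{BB}. Norin and Yuditsky~\cite{NY} generalized that theorem to hereditary families. Their starting point is the structure theorem of Alon, Balogh, Bollob\'as and Morris~\cite{ABBM}, which rests on Szemer\'edi's regularity lemma and the Erd\H{o}s--Simonovits stability theorem. We use none of these results. The typical structure in Theorem~\ref{thm:main1} can also be deduced from~\cite{NY} if graphs are labeled, so the contribution here is the proof more than the wider range of $i$. The case of $\beta_{1,4}$ is, after taking complements, the theorem of Pr\"omel and Steger~\cite{PS} that almost all graphs without an induced four-cycle are split.

Several of our ingredients have earlier sources. Counting by deleting a few vertices with few possible attachments is the method of Kleitman and Rothschild~\cite{KR,EKR,KPR}. Norin and Yuditsky phrase such arguments through Kolmogorov complexity, and we compare templates on $n$ and $n-1$ vertices as they do. The Sauer--Shelah lemma has been a standard tool for hereditary families since Alekseev~\cite{Al}; see also~\cite{ABBM}. Section~\ref{sec:unpredictable} is modelled on the minimum degree proofs of the Erd\H{o}s--Stone theorem~\cite{ES} and of Simonovits' theorem on critical edges~\cite{Si}, with conditional entropy in place of degree. Its Step~3 is a form of the extension property in~\cite{KPR}. Passing to unlabeled graphs by bounding automorphisms is classical~\cite{Pr}, and the sampling argument in Lemma~\ref{lem:aut} appears for instance in~\cite{ABBM}. The two homological lemmas are known, and we credit and reprove them below.

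\section{Background}\label{sec:background}

\subsection{Tools from graph theory: traces and entropy}

Let $G$ have vertex set $V$, and let $N(v)$ be the set of neighbours of $v$. The \emph{trace} of a vertex $z$ on a set $S\subseteq V$ is $N(z)\cap S$. For $U\subseteq V$ we call $\mu(U):=|U|/|V|$ the \emph{measure} of $U$. Sets of vertices are \emph{separated} if they are pairwise disjoint and no edge joins two of them.

Ramsey's theorem says that every sufficiently large graph has a clique or an independent set of a prescribed size. We also need the following.

\begin{lemma}[Sauer~\cite{Sa}, Shelah~\cite{Sh}]\label{lem:sauer}
Let $\mathcal F$ be a family of more than $\sum_{e<d}\binom se$ subsets of an $s$-element set. Then there is a $d$-element set $S'$ such that every subset of $S'$ has the form $F\cap S'$ with $F\in\mathcal F$.
\end{lemma}

Note that $\sum_{e<d}\binom se\le s^d$ for $s\ge2$.

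We write $\log$ for $\log_2$ and $\Ent$ for Shannon entropy, and we set $h(\theta):=-\theta\log\theta-(1-\theta)\log(1-\theta)$. We use the chain rule and the following facts; see~\cite{CT}. A variable with at most $M$ values has entropy at most $\log M$. One has $\Ent(X\mid Y)\le\Ent(X\mid f(Y))$ for every function $f$. Finally,
\[
\binom nd\le 2^{n\,h(d/n)}\qquad\text{and}\qquad 1-h(\theta)\ge\big(\theta-\tfrac12\big)^2 .
\]

\subsection{Combinatorial commutative algebra: Hochster's formula}

Fix any field $\mathbb K$. The ideal $I_G\subseteq\mathbb K[x_v\mid v\in V]$ is generated by the products $x_ux_v$ over the edges $uv$. Let $\Ind(G)$ be the simplicial complex of independent sets of $G$. Hochster's formula~\cite{MS} reads
\[
\beta_{i,i+r}(I_G)=\sum_{W\subseteq V,\ |W|=i+r}\dim_{\mathbb K}\tilde H_{r-2}\big(\Ind(G[W]);\mathbb K\big).
\]
In particular, a Betti number that vanishes for $G$ vanishes for all its induced subgraphs. The regularity $\reg(I_G)$ is the largest $r$ such that some $\beta_{i,i+r}(I_G)$ is non-zero.

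The next bound is a case of a theorem of Woodroofe~\cite{Wo}.

\begin{lemma}\label{lem:template}
For an $(\ell,1)$-template $G$, all Betti numbers of $I_G$ in rows $r\ge\ell+2$ vanish.
\end{lemma}

\begin{proof}
Induced subgraphs of $(\ell,1)$-templates are $(\ell,1)$-templates, so it suffices to show that $\tilde H_e(\Ind(G))=0$ for $e\ge\ell$. We use induction on $|V|$, for all $\ell\ge0$ at once. If all the cliques are empty, then $\Ind(G)$ is a simplex or $\{\emptyset\}$, and the claim holds. Otherwise take $v$ in one of the cliques. Its link is $\Ind(G')$, where $G':=G-v-N(v)$ is an $(\ell-1,1)$-template. In the exact Mayer--Vietoris sequence
\[
\tilde H_e(\Ind(G-v))\longrightarrow\tilde H_e(\Ind(G))\longrightarrow\tilde H_{e-1}(\Ind(G'))
\]
both outer terms vanish by induction.
\end{proof}

\section{Cones and frames}\label{sec:cones}

A \emph{cone} is a set of at least two vertices, one of which is adjacent to all the others. The following observation appears for cliques in~\cite{EO} and for cones in~\cite{En}.

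\begin{lemma}\label{lem:cones}
Let $\ell\ge1$ and $j\ge2\ell$. If $G$ has $\ell$ separated cones with at least $j$ vertices in total, then $\beta_{j-\ell-1,\,j}(I_G)\ne0$.
\end{lemma}

\begin{proof}
Shrink the cones until their union $W$ has exactly $j$ vertices. The independence complex of each cone is disconnected, so it has $\tilde H_0\ne0$. The complex $\Ind(G[W])$ is the join of these $\ell$ complexes, so it has $\tilde H_{\ell-1}\ne0$ by the K\"unneth formula. Now apply Hochster's formula.
\end{proof}

For the rest of the paper, fix $r\ge3$ and $i\ge r-2$, and put
\[
k:=r-1\ge2,\qquad m:=i-r+4\ge2,\qquad \alpha:=1-\frac1k .
\]

\begin{definition}
Let $\mathcal C$ be the family of graphs that do not contain $k$ separated cones of which one has at least $m$ vertices.
\end{definition}

Since $2(k-1)+m=i+r$, Lemma~\ref{lem:cones} shows that every graph with $\beta_{i,i+r}(I_G)=0$ lies in $\mathcal C$.

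\begin{example}
For $i=r-2$, the family $\mathcal C$ consists of the graphs with no induced matching of $k$ edges. For $\beta_{2,5}$, it consists of the graphs with no induced $K_2\sqcup K_3$ and no induced $K_2\sqcup K_{1,2}$.
\end{example}

\begin{definition}
Let $a\in\{1,\dots,k\}$. Two distinct vertices form an \emph{$a$-defect} if $a<k$ and they are non-adjacent, or if $a=k$ and they are adjacent. A \emph{frame} is a tuple $Q=(Q_1,\dots,Q_k)$ of separated sets in which $Q_1,\dots,Q_{k-1}$ are cliques and $Q_k$ is independent. We also write $Q$ for the union of these sets.
\end{definition}

Thus $G$ is a $(k-1,1)$-template exactly when $V$ can be partitioned into $k$ classes so that, for each $a$, the $a$-th class contains no $a$-defect.

\begin{lemma}\label{lem:rules}
Let $Q$ be a frame in a graph $G\in\mathcal C$, and let $x,y\notin Q$.
\begin{enumerate}
\item[(a)] For some $a$, the vertex $x$ forms an $a$-defect with fewer than $m$ vertices of $Q_a$.
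\item[(b)] If $xy$ is an $a$-defect, then for some $b\ne a$, one of the four subsets of $\{x,y\}$ is the trace on $\{x,y\}$ of fewer than $m$ vertices of $Q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we assume the contrary and find $k$ separated cones, one of them with at least $m$ vertices.

(a) Take $Q_b\setminus N(x)$ for each $b<k$, together with $\{x\}\cup(Q_k\cap N(x))$.

(b) Take $Q_b\setminus(N(x)\cup N(y))$ for each $b\notin\{a,k\}$. If $a=k$, these are $k-1$ cones, and we add the edge $\{x,y\}$. If $a<k$, they are $k-2$ cones, and we add
\[
\{x\}\cup\big((Q_k\cap N(x))\setminus N(y)\big)\qquad\text{and}\qquad\{y\}\cup\big((Q_k\cap N(y))\setminus N(x)\big).\qedhere
\]
\end{proof}

\section{Results on unpredictable graphs}\label{sec:unpredictable}

Let $z$ be a uniformly random vertex of $G$. Write $X_S$ for its trace on $S$, and $X_v\in\{0,1\}$ for the indicator of $z\in N(v)$.

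\begin{definition}
A graph is \emph{$t$-unpredictable} if it has at least $t$ vertices and
\[
\Ent(X_v\mid X_T)\ge\alpha-\frac1t
\]
for every vertex $v$ and every set $T$ of at most $t$ other vertices.
\end{definition}

The value $\alpha$ comes from a random template with $k$ equal parts. There, a vertex is adjacent to all or none of its own part, and its adjacencies to the other parts are fair coin tosses.

Throughout this section, $G$ is a $t$-unpredictable graph in $\mathcal C$. ``Large $t$'' means large in terms of $k$, $m$ and the parameters of the statement at hand. For a set $S$ and an integer $d\ge1$, define
\[
D_d(S):=\big\{x\in V\ \big|\ |S\cap N(x)|<d\ \text{ or }\ |S\setminus N(x)|<d\big\}.
\]

\begin{lemma}\label{lem:traces}
Let $|S|=s$ with $2\le s\le t$. If the vertices of a set $U$ have at most $2s^d$ different traces on $S$, then
\[
\mu(U)\le\frac1k+\frac{3+d\log s}{s}.
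\]
In particular, this bound holds for $U=D_d(S)$.
\end{lemma}

\begin{proof}
The chain rule gives $\Ent(X_S)\ge(\alpha-1/t)s\ge\alpha s-1$. Revealing first whether $z\in U$ gives $\Ent(X_S)\le1+\log(2s^d)+(1-\mu(U))s$. Compare the two bounds.
\end{proof}

\subsection{Finding a frame}

\begin{lemma}\label{lem:clique}
Fix $\omega$. For large $t$, every set $U$ with $\mu(U)\ge\frac3{2k}$ contains a clique on $\omega$ vertices.
\end{lemma}

\begin{proof}
Suppose that $U$ does not. By Ramsey's theorem there is a number $R=R(\omega,k)$ such that any $R$ vertices of $U$ include $k$ pairwise non-adjacent ones. Put $d:=mR$, and fix $s\ge2$ with $(3+d\log s)/s<\frac1{2k}$. Since $|U|\ge t/k$, Ramsey's theorem gives an independent set $S\subseteq U$ of size $s$ when $t$ is large.

By Lemma~\ref{lem:traces}, the vertices of $U$ have more than $s^d$ traces on $S$. By Lemma~\ref{lem:sauer}, they have all possible traces on some $S'\subseteq S$ of size $mR$. Split $S'$ into $R$ blocks of size $m$. For each block, choose a vertex of $U$ whose trace on $S'$ is that block. These vertices lie outside $S$, because $S$ is independent. Some $k$ of them are pairwise non-adjacent, and with their blocks they form $k$ separated cones of size $m+1$. This contradicts $G\in\mathcal C$.
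\end{proof}

\begin{lemma}\label{lem:frame}
Fix $q$. For large $t$, the graph $G$ has a frame whose $k$ parts all have size $q$.
\end{lemma}

\begin{proof}
We construct the first $\ell$ parts by induction on $\ell$, for all $q$ at once. There is nothing to do for $\ell=0$. Let $\ell<k$, assume $q\ge m$, and fix $s\ge q$ with $(3+q\log s)/s\le\frac1{2k^2}$. By induction there are separated cliques $Q_1,\dots,Q_\ell$ of size $s$. Let $U$ be the complement of $D_q(Q_1)\cup\dots\cup D_q(Q_\ell)$. Every vertex of $U$ has at least $q$ non-neighbours in each of these cliques, and so lies in none of them. By Lemma~\ref{lem:traces},
\[
\mu(U)\ge1-\frac\ell k-\frac1{2k}.
\]

If $\ell\le k-2$, Lemma~\ref{lem:clique} gives a clique of size $q2^{\ell s}$ in $U$. If $\ell=k-1$, then $|U|\ge t/(2k)$, and Ramsey's theorem gives a clique or an independent set of that size in $U$. In either case, some $q$ of its vertices have the same trace on $Q_1\cup\dots\cup Q_\ell$. Call this set $Q_{\ell+1}$, and shrink each earlier part to $q$ vertices with no neighbour in $Q_{\ell+1}$. The last part $Q_k$ cannot be a clique, since $G\in\mathcal C$, so it is independent.
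\end{proof}

\subsection{Unpredictable graphs are templates}

\begin{proposition}\label{prop:key}
For large $t$, every $t$-unpredictable graph in $\mathcal C$ is a $(k-1,1)$-template.
\end{proposition}

\begin{proof}
Suppose that there are counterexamples $G=G_t$ for arbitrarily large $t$, and let $t\to\infty$ along them. All vertices and sets below depend on $t$, and $o(1)$ refers to this limit. By Lemma~\ref{lem:frame}, there is a frame $Q$ with parts of size $q$, where $q\to\infty$ and $q\le\sqrt t$. In particular $\mu(Q)=o(1)$.

\medskip\noindent
\emph{Step 1: an approximate partition.}
Put $V_a:=D_m(Q_a)$. These $k$ sets cover $V$, by Lemma~\ref{lem:rules}(a) and because $Q_a\subseteq V_a$. By Lemma~\ref{lem:traces}, each has measure at most $1/k+o(1)$. Hence
\begin{equation}\label{eq:partition}
\mu(V_a)=\frac1k+o(1)\qquad\text{and}\qquad\mu(V_a\cap V_b)=o(1)\quad\text{for }a\ne b.
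\end{equation}
Suppose that $S\subseteq Q_a$, $|S|\to\infty$ and $m\le d\le\sqrt{|S|}$. Then $D_d(S)$ contains $V_a$, and it too has measure at most $1/k+o(1)$. So
\begin{equation}\label{eq:stable}
D_d(S)\text{ and }V_a\text{ differ in measure }o(1).
\end{equation}
For a vertex $x$, let $\delta_a(x)$ be the measure of the set of $y\in V_a$ such that $xy$ is an $a$-defect.

\medskip\noindent
\emph{Step 2: there are sets $W_a\subseteq V_a$ with $\mu(V_a\setminus W_a)=o(1)$ and $\max_{x\in W_a}\delta_a(x)=o(1)$.}

Put $d:=\lfloor\sqrt q\rfloor$. Obtain $W_a$ from $V_a$ by removing $Q$ and the sets $D_d(Q_b)$ for $b\ne a$. By \eqref{eq:partition} and \eqref{eq:stable}, this removes measure $o(1)$. Let $x\in W_a$. The $2(k-1)$ sets
\[
Q_b\cap N(x)\qquad\text{and}\qquad Q_b\setminus N(x),\qquad b\ne a,
\]
all have size at least $d$. If $y\notin Q$ and $xy$ is an $a$-defect, then Lemma~\ref{lem:rules}(b) says that $y\in D_m(S)$ for one of these sets $S$. By \eqref{eq:partition} and \eqref{eq:stable}, each such $D_m(S)$ meets $V_a$ in measure $o(1)$. This proves Step~2.

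\medskip
A \emph{cell of $V_b$ over $T$} is the set of all vertices of $V_b$ with a given trace on $T$.

\medskip\noindent
\emph{Step 3: let $\delta_a(v)=o(1)$, let $b\ne a$, and let $A$ be a cell of $V_b$ over a set $T$ of bounded size with $v\notin T$. Then $\mu(A\cap N(v))=\frac12\mu(A)+o(1)$.}

For this step, replace $V_a$ and $V_b$ by $D_m(Q_a\setminus\{v\})$ and $D_m(Q_b\setminus\{v\})$. By \eqref{eq:stable}, this changes all sets involved by measure $o(1)$. Membership in $V_a$ and in $B:=A\setminus V_a$ is now determined by the trace on $T':=(T\cup Q)\setminus\{v\}$, and $|T'|\le t$.

Write $\mu(B\cap N(v))=\theta\mu(B)$. The variable $X_v$ is constant on $V_a$ apart from a set of measure $o(1)$. So, conditioning only on whether $z$ lies in $V_a$, in $B$, or in neither, we get
\[
\alpha-\frac1t\le\Ent(X_v\mid X_{T'})\le o(1)+\mu(B)h(\theta)+\big(1-\mu(V_a)-\mu(B)\big).
\]
By \eqref{eq:partition}, this means that $\mu(B)(1-h(\theta))=o(1)$, and hence $\mu(B)\,|\theta-\frac12|=o(1)$. Since $\mu(A\setminus B)=o(1)$, Step~3 follows.

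\medskip\noindent
\emph{Step 4: fix $\eta>0$ and let $|T|\le2$. For large $t$ there is a frame $Q'$, disjoint from $T$, such that for each $a$, every cell of $V_a$ over $T$ of measure at least $\eta$ contains at least $m$ vertices of $Q'_a$.}

We choose the vertices one at a time, in at most $4km$ rounds. For each cell in question we keep a set of candidates, initially the whole cell. To choose from a cell of $V_a$, take a candidate $v\in W_a$ that is neither in $T$ nor already chosen, and put it in $Q'_a$. Then update the candidates as follows.
\begin{itemize}
\item In the cells of $V_a$, keep those in $N(v)$ if $a<k$, and those outside $N(v)$ if $a=k$.
\item In the cells of $V_b$ with $b\ne a$, keep those outside $N(v)$.
\end{itemize}
These rules ensure that $Q'$ is a frame. Each candidate set remains a cell, over $T$ together with the chosen vertices. By Steps 2 and~3, in every round it keeps at least half of its measure, up to $o(1)$. Its measure therefore stays at least $2^{-4km}\eta-o(1)$. Since $\mu(V_a\setminus W_a)=o(1)$, a choice is always available.

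\medskip\noindent
\emph{Step 5: the exact partition.}
For each vertex $x$, let $c(x)$ be an index $a$ minimizing $\delta_a(x)$. Fix $\eta>0$. If some $x$ had $\delta_a(x)\ge\eta$ for every $a$, then for large $t$, Step~4 with $T=\{x\}$ would give a frame violating Lemma~\ref{lem:rules}(a). Hence
\[
\max_{x\in V}\delta_{c(x)}(x)=o(1).
\]
Since $G$ is not a template, there is an $a$-defect $xy$ with $c(x)=c(y)=a$, for some $a$. Apply Step~3 to $x$ with $T=\emptyset$, and then to $y$ with $T=\{x\}$. For every $b\ne a$, each of the four cells of $V_b$ over $\{x,y\}$ then has measure $\frac1{4k}+o(1)$. Step~4 with $T=\{x,y\}$ and $\eta=\frac1{5k}$ now gives a frame violating Lemma~\ref{lem:rules}(b). This contradiction completes the proof.
\end{proof}

One more lemma is needed because we count unlabeled graphs.

\begin{lemma}\label{lem:aut}
If $t\ge4$ and $G$ has $n$ vertices, then $G$ has at most $f(n):=n^{\lceil64\ln n\rceil}$ automorphisms.
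\end{lemma}

\begin{proof}
For $u\ne v$ put $p:=\Pr[X_u\ne X_v]$. Then $h(p)\ge\Ent(X_v\mid X_u)\ge\frac14$, which forces $p\ge\frac1{32}$. Choose $\lceil64\ln n\rceil$ vertices independently at random. The probability that $u$ and $v$ have the same trace on them is at most $n^{-2}$. So there is a set $Z$ of at most $\lceil64\ln n\rceil$ vertices on which all $n$ traces are different. An automorphism is determined by its restriction to $Z$.
\end{proof}

\section{Main results}\label{sec:main}

Let $\mathcal B_n$ be the set of unlabeled graphs on $n$ vertices with $\beta_{i,i+r}(I_G)=0$.

\begin{theorem}\label{thm:main1}
Fix $r\ge3$ and $i\ge r-2$. Every $(r-2,1)$-template on $n$ vertices lies in $\mathcal B_n$. There is $\varepsilon>0$ such that, for large $n$, all but at most $2^{-\varepsilon n}|\mathcal B_n|$ members of $\mathcal B_n$ are $(r-2,1)$-templates.
\end{theorem}

\begin{proof}
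The first claim follows from Lemma~\ref{lem:template}. Fix any $t\ge4$ that is large enough for Proposition~\ref{prop:key}. Write $|\mathcal B_n|=u_n+p_n$, where $u_n$ counts the $t$-unpredictable members. These lie in $\mathcal C$, so they are templates. It therefore suffices to show that $p_n/|\mathcal B_n|$ is exponentially small.

Let $\tau_n$ be the number of $(k-1,1)$-templates on the vertex set $\{1,\dots,n\}$, divided by $n!$. By the first claim, $\tau_n\le|\mathcal B_n|$. Given a template on $\{1,\dots,n-1\}$, we may put the vertex $n$ in its smallest part and join it arbitrarily to the other parts. Hence
\begin{equation}\label{eq:growth}
\tau_n\ge\frac1n\,2^{\alpha(n-1)}\,\tau_{n-1}.
\end{equation}
By Lemma~\ref{lem:aut}, each graph counted by $u_n$ has at least $n!/f(n)$ different labelings, so
\begin{equation}\label{eq:u}
u_n\le f(n)\,\tau_n .
\end{equation}

Now let $n\ge t$. A graph $G$ counted by $p_n$ has a vertex $v$ and a set $T$ of at most $t$ other vertices with $\Ent(X_v\mid X_T)<\alpha-1/t$. Fix a labeled representative of each member of $\mathcal B_{n-1}$. We can specify $G$ up to isomorphism by the following data.
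\begin{enumerate}
\item The representative of $G-v$, in $|\mathcal B_{n-1}|$ ways.
\item The set $T$ and the trace of $v$ on it, in at most $n^t2^t$ ways. This determines the partition of $V$ into at most $2^t$ classes $A$ according to the trace on $T$.
\item The numbers $d_A:=|A\cap N(v)|$, in at most $n^{2^t}$ ways.
\item The sets $A\cap N(v)$, for which the number of possibilities is at most
\[
\prod_A\binom{|A|}{d_A}\le2^{\sum_A|A|\,h(d_A/|A|)}=2^{n\,\Ent(X_v\mid X_T)}<2^{(\alpha-1/t)n}.
\]
\end{enumerate}
Put $\rho_n:=|\mathcal B_n|/\tau_n$. Multiplying these counts and using \eqref{eq:growth}, we get
\begin{equation}\label{eq:p}
\frac{p_n}{\tau_n}\le n^{O(1)}\,2^{-n/t}\,\rho_{n-1}.
\end{equation}
By \eqref{eq:u} and \eqref{eq:p}, we have $\rho_n\le f(n)+\frac12\rho_{n-1}$ for large $n$. Since $f$ is increasing, induction gives $\rho_n=O(f(n))=2^{o(n)}$. Substituting this back into \eqref{eq:p} yields
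\[
\frac{p_n}{|\mathcal B_n|}\le\frac{p_n}{\tau_n}\le2^{-n/t+o(n)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main2}
Fix $r\ge3$, $i\ge r-2$ and an integer $L\ge r$. Almost every graph $G$ with $\beta_{i,i+r}(I_G)=0$ satisfies
\begin{enumerate}
\item $\reg(I_G)=r-1$, and
\item $\beta_{i',i'+r'}(I_G)\ne0$ whenever $2\le r'\le r-1$ and $r'-2\le i'\le L$.
\end{enumerate}
For $L\ge r-2+\binom{r-1}2$, the second part covers all parabolic Betti numbers above row $r$.
\end{theorem}

\begin{proof}
In the preceding proof, take $t$ also large enough for Lemma~\ref{lem:frame} with $q=L+r$. Almost every $G\in\mathcal B_n$ is $t$-unpredictable. Such a graph is an $(r-2,1)$-template and contains $r-2$ separated cliques of size $L+r$. Lemma~\ref{lem:cones}, applied to $r'-1$ of these cliques with $j=i'+r'$, gives the second part. In particular row $r-1$ is non-zero. All later rows vanish by Lemma~\ref{lem:template}, so $\reg(I_G)=r-1$.
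\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Non-parabolic Betti numbers}

The parabola arises in~\cite{EO} from excluding a single disjoint union of cliques, which has to be critical. We exclude all configurations of cones together, and no upper bound on $i$ is needed. For example, Theorem~\ref{thm:main1} shows that almost every graph with $\beta_{3,6}(I_G)=0$ is split, a case that the method of~\cite{EO} does not reach. In the arXiv version of~\cite{EO}, the definition of a parabolic Betti number uses $\binom{r-1}2$, while the figure and the parabolic clusters correspond to $\binom{r-2}2$. Both ranges are covered here.

The two remaining hypotheses cannot be dropped. For $i<r-2$, the Betti number vanishes for every graph. For $r=2$, it is shown in~\cite{EO} that the vanishing of $\beta_{i,i+2}$ with $i\ge1$ gives no constant bound on the typical regularity.

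\subsection{Labeled graphs}

Both theorems also hold for labeled graphs, and Lemma~\ref{lem:aut} is then unnecessary. In the proof of Theorem~\ref{thm:main1}, let $\tau_n$ be the number of labeled templates. Then $u_n\le\tau_n$, and recording the label of $v$ costs a factor $n$, which is absorbed in \eqref{eq:p}.

\end{document}
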